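\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Prob}{\operatorname{P}}
\newcommand{\1}{\bm{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Extrapolating Clusters of Extremes of Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tail chains are used to assess episodes of extremes that last longer, or accumulate more, than any on record. We determine how far this extrapolation can go without a parametric model. Suppose that a stationary, heavy-tailed, asymptotically dependent Markov chain exceeds a high threshold with probability $v$, and on average $k$ times in the sample. From the forward and backward increments we build a single estimator of the rates $\lambda$ at which episodes fall into increasing sets, of any duration, height and shape. When a one-step bias is negligible, the error in $\log\lambda$ is of order $\{1+\log(v/\lambda)\}/\sqrt{k}$, uniformly over all such sets. The increment distribution need not be smooth. A minimax lower bound of the same order holds for each set and at each tail chain. Estimation with vanishing relative error is therefore possible exactly when $\log(v/\lambda)=o(\sqrt k)$. This covers durations $o(\sqrt k)$, whereas the longest observed episode has length $O_P(\log k)$. The upper bound extends to unknown margins via ranks, and it fails for second-order chains. It rests on a ratio limit theorem for the tail chain approximation that is uniform over all increasing sets.
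\end{abstract}

\section{Introduction}

The damage done by a flood or a heatwave depends on its duration and its volume as well as on its peak, and the episodes that matter for design are worse than those in the record. For the height of a single observation, the reach of extreme value methods is well understood. If a threshold is exceeded with probability $v$ and about $k$ times in the sample, a tail probability $\lambda$ of a heavy-tailed distribution can be estimated with vanishing relative error as long as
\begin{equation}\label{eq:range}
 \log(v/\lambda)=o(\sqrt k);
\end{equation}
see de Haan and Ferreira (2006, Chapter~4) and, for quantiles of time series, Drees (2003). There are similar results for bivariate failure sets obtained by pushing a fixed set outwards (de Haan and Sinha, 1999; Drees and de Haan, 2015), and results on the logarithmic scale in any fixed dimension (de Valk, 2016). These methods scale a remote set back until it contains data. For duration, no such scaling is available.

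The usual remedy is a Markov assumption. At high levels, a Markov chain behaves like a geometric random walk, its tail chain (Smith, 1992; Perfekt, 1994; Resnick and Zeber, 2013; Jan{\ss}en and Segers, 2014). The increment distribution can be fitted parametrically (Smith, Tawn and Coles, 1997) or by kernel methods (Bortot and Coles, 2000), after which episodes of any length can be simulated. Winter and Tawn (2016) study heatwaves with Markov models of this kind. The supporting limit theorems, however, are statements of weak convergence. They do not control the relative error for events that become ever longer and rarer.

The statistical theory has the same gap. Drees, Segers and Warcho\l{} (2015) estimated the increment distribution nonparametrically, and found that its upper part is better estimated from backward increments, through the time-change formula of Basrak and Segers (2009). Their approach was extended to general tail processes by Davis, Drees, Segers and Warcho\l{} (2018) and by Drees, Jan{\ss}en and Neblung (2021). There is a parallel theory for cluster functionals (Drees and Rootz\'en, 2010; Cissokho and Kulik, 2021). These results give \emph{absolute} errors of order $k^{-1/2}$, which say little about a type of episode that is too rare to appear in the sample.

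We show that, for asymptotically dependent first-order chains, the classical range \eqref{eq:range} is the exact range of extrapolation for \emph{every} increasing event, that is, every property of an episode that persists when the episode is raised or prolonged. There are three parts to this. First, the true rate of such episodes agrees with the tail chain approximation up to a small power of itself, uniformly over all increasing events. Second, one nonparametric estimator achieves the error $\{1+\log(v/\lambda)\}/\sqrt k$ for $\log\lambda$, simultaneously for all of them. Third, this order cannot be improved for any one event, at any tail chain satisfying our conditions. In terms of rates, therefore, nothing is lost by leaving the dependence structure unspecified, or by asking for all events at once.

The proofs compare two chains one transition at a time. Such comparisons are familiar for stochastically monotone chains (Daley, 1968; Hu and Pan, 2000; Ansari and Ritter, 2024). Our starting point is that a tail chain is monotone in both directions of time. As a result, the effect of changing one transition is an integral of increasing functions of only two variables. By homogeneity, the \emph{relative} error of such an integral is controlled by a weak distance between two measures on the line, and these measures can be estimated at the rate $k^{-1/2}$. We do not treat asymptotically independent chains, and we obtain rates rather than limit distributions.

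Section~\ref{sec:episodes} introduces episodes and states the ratio limit theorem. The estimators are defined in Section~\ref{sec:estim}. Section~\ref{sec:asym} contains the upper and lower bounds, and Section~\ref{sec:examples} discusses the conditions for some standard models. All proofs are collected in Section~\ref{sec:appendix}.

We write $\1(\cdot)$ for indicators, $\delta_x$ for the point mass at $x$ and $x^+=\max(x,0)$. For finite measures on $\R$, $\dBL(H,H')$ is the supremum of $|\int f\,\dd(H-H')|$ over all $1$-Lipschitz $f$ with $|f|\le1$. Unless stated otherwise, $c$ and $C$ are positive constants which may change from line to line and depend only on the number $K$ in the conditions below.

\section{Episodes of Markov chains}\label{sec:episodes}

Let $(X_t)_{t\in\mathbb Z}$ be a real-valued, stationary, first-order Markov chain. An \emph{episode} over the level $z>0$ is a maximal run of consecutive observations larger than $z$. We record its logarithmic excesses, which form an element $w$ of $W=\bigcup_{L\ge1}(0,\infty)^L$, with length $|w|$ and largest entry $\max w$. The \emph{rate} of episodes in a Borel set $B\subset W$ is
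\[
 \lambda_z(B)=\sum_{L\ge1}\Prob\Big[X_0\le z,\ \min_{1\le j\le L}X_j>z,\ X_{L+1}\le z,\ \big(\log(X_j/z)\big)_{1\le j\le L}\in B\Big].
\]
Its reciprocal is the return period of $B$.

Write $w\preceq w'$ if there is an $i\ge0$ with $i+|w|\le|w'|$ and $w_j\le w'_{i+j}$ for all $j\le|w|$. A set $B$ is \emph{increasing} if $w\in B$ and $w\preceq w'$ imply $w'\in B$. Let $\BB$ be the class of all nonempty increasing Borel sets. It contains the events that
\begin{itemize}
\item the duration $|w|$, the peak $\max w$ or the volume $\sum_j(e^{w_j}-1)$ exceeds a given value;
\item a second, higher level is exceeded at least $j$ times, consecutively or not;
\item a reservoir with capacity $a$ and outflow $b$ overflows: $\max_{i\le j}\sum_{t=i}^j(e^{w_t}-b)>a$.
\end{itemize}
It also contains all finite unions and intersections of such events.

\subsection*{The tail chain approximation}

Suppose that the upper tail of $X_0$ is regularly varying with index $\alpha>0$, and that the law of $X_1/x$ given $X_0=x$ converges to that of a variable $A_1$ as $x\to\infty$. For episodes only $A=A_1^+$ matters, and we put $F(\dd\xi)=\Prob[A>0,\ \log A\in\dd\xi]$. By the time-change formula (Drees, Segers and Warcho\l, 2015, Lemma~3.1), the corresponding measure for the backward increment is $F^*$, where
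\[
 \int f\,\dd F^*=\int f(-\xi)\,e^{\alpha\xi}\,F(\dd\xi).
\]
We call $(\alpha,F)$ a \emph{tail law} if $\alpha>0$ and both $F$ and $F^*$ have mass at most one.

Let $m(\dd x)=\alpha e^{-\alpha x}\dd x$ on $\R$, and define a measure on $\R^L$ by
\begin{equation}\label{eq:dual}
 \nu_L(\dd w)=m(\dd w_1)\prod_{j<L}F(\dd w_{j+1}-w_j)=m(\dd w_L)\prod_{j<L}F^*(\dd w_j-w_{j+1}).
\end{equation}
The two expressions agree by the definition of $F^*$. From $x>0$, a forward step fails to land in $(0,\infty)$ with probability $q(x)=1-F((-x,\infty))$, and a backward step with probability $q^*(x)=1-F^*((-x,\infty))$. The \emph{episode measure} $\Lambda=\Lambda_{\alpha,F}$ of the tail chain is
\begin{equation}\label{eq:Lambda}
 \Lambda(\dd w)=q^*(w_1)\,q(w_L)\,\nu_L(\dd w)\qquad\text{on }(0,\infty)^L,\quad L\ge1.
\end{equation}
We measure the rarity of $B\in\BB$ by $\ell(B)=1+\log\{1/\Lambda(B)\}$. Finally, put
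\[
 \chi=\int\min(1,e^{\alpha\xi})\,F(\dd\xi),\qquad \rho=\int e^{\alpha\xi/2}\,F(\dd\xi).
\]
Both numbers are unchanged if $F$ is replaced by $F^*$. Fix a threshold $u>0$ with $v=\Prob[X_0>u]>0$, and consider the following conditions.

\begin{description}
\item[(C1)] $(\alpha,F)$ is a tail law with $1/K\le\alpha\le K$, $\chi\ge1/K$ and $\rho\le1-1/K$.
\item[(C2($u,\eps$))] For all $x>u$ and $y\ge u$,
\begin{gather}
 e^{-\eps}\le\frac{\Prob[X_0>y]}{v\,(y/u)^{-\alpha}}\le e^{\eps},\label{eq:margin}\\
 e^{-\eps}\Prob[xA>e^{\eps}y]-\eps\Big(\frac uy\Big)^{\alpha}\le\Prob[X_1>y\mid X_0=x]\le e^{\eps}\Prob[xA>e^{-\eps}y]+\eps\Big(\frac uy\Big)^{\alpha}.\label{eq:kernel}
\end{gather}
\end{description}
By the Cauchy--Schwarz inequality, a tail law satisfies (C1) for some $K$ unless $F=0$, which is asymptotic independence, or $F=\delta_0$, in which case the tail chain is constant. Under (C1) we have $1\le\ell(B)<\infty$ for all $B\in\BB$; see Lemma~\ref{lem:pos}. Condition (C2) is a second-order condition on a single transition. It allows $F$ to have atoms, and its additive term allows for heavy-tailed innovations. The chain itself need not be stochastically monotone.

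\begin{theorem}\label{th:ratio}
Assume (C1) and (C2($u,\eps$)) with $0\le\eps\le c$. Then, for all $z\ge u$ and all $B\in\BB$,
\[
 \left|\log\frac{\lambda_z(B)}{v\,(z/u)^{-\alpha}\Lambda(B)}\right|\le C\,\eps\log(1/\eps)\,\ell(B),
\]
the right-hand side being $0$ if $\eps=0$. If $\eps\,\ell(B)\le c$, the factor $\log(1/\eps)$ can be omitted.
\end{theorem}

The relative error of the tail chain approximation is thus small whenever $\ell(B)=o(1/\eps)$. For still rarer events, the approximation remains correct on the logarithmic scale. No mixing condition is needed.

\section{Estimating episode rates}\label{sec:estim}

We observe $X_1,\dots,X_n$ and write $k=nv$. Let $N=\sum_{i\le n}\1(X_i>u)$, and let
\[
 \hat\alpha=N\Big/\sum_{i\le n}\log(X_i/u)\,\1(X_i>u)
\]
be the Hill-type estimator. For $F$ we use both directions of time. An upward step $\xi$ enters the rates of high episodes with weight $e^{\alpha\xi}$, and under $F$ this weight often has infinite variance. Seen backwards, the same step has weight one. We therefore estimate
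\[
 H(\dd\xi)=(1+e^{\alpha\xi})\,F(\dd\xi),
\]
the sum of $F$ and the mirror image of $F^*$.

Choose $T\ge1$ and put $\kappa(\xi)=\min\{1,(T-|\xi|)^+\}$. With $\xi_i=\log(X_{i+1}/X_i)$, define
\begin{equation}\label{eq:Hhat}
 \hat H=\frac1N\sum_{i<n}\big\{\1(X_i>u)+\1(X_{i+1}>u)\big\}\,\kappa(\xi_i)\,\delta_{\xi_i},
\end{equation}
omitting pairs with a nonpositive member. The cut-off $\kappa$ discards ratios that are close to $0$ or $\infty$. It is needed because a ratio that vanishes in the limit is usually not zero in the sample. Now set
\[
 \hat F(\dd\xi)=\frac{\hat H(\dd\xi)}{\hat c\,(1+e^{\hat\alpha\xi})},\qquad
 \hat c=\max\Big\{1,\ \int\frac{\hat H(\dd\xi)}{1+e^{\hat\alpha\xi}},\ \int\frac{\hat H(\dd\xi)}{1+e^{-\hat\alpha\xi}}\Big\}.
\]
This mixes the forward and backward estimators, as proposed by Drees, Segers and Warcho\l{} (2015), with the weights used to pool biased samples (Vardi, 1985). The divisor $\hat c$ makes $(\hat\alpha,\hat F)$ a tail law. Our estimator is
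\begin{equation}\label{eq:est}
 \hat\lambda_z(B)=\frac Nn\,(z/u)^{-\hat\alpha}\,\Lambda_{\hat\alpha,\hat F}(B),\qquad z\ge u,\ B\in\BB.
\end{equation}
It involves no block length and no bandwidth, and the fitted tail law does not depend on $B$ or $z$. By \eqref{eq:Lambda}, it can be evaluated by simulating a killed random walk.

If the marginal distribution function $F_X$ is continuous but otherwise arbitrary, we consider the episodes of $X_t^*=1/\{1-F_X(X_t)\}$. Levels are then expressed as marginal quantiles, and the tail index is $1$. Let $k<n$ be an integer and $u=n/k$. Let $R_i$ be the rank of $X_i$ in decreasing order, with ties broken by time. The \emph{rank-based estimator} is \eqref{eq:est} computed from the values $(n+1)/R_i$, with $\hat\alpha$ replaced by $1$.

\section{Large sample theory}\label{sec:asym}

The chain, its tail law and the numbers $u$, $T$ and $\eps$ may all depend on $n$, while $K$ is fixed. The upper bounds are thus uniform over the models that satisfy the conditions.

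\subsection{Heavy-tailed margins}

Let $H_u$ be $1/v$ times the expectation of one summand in \eqref{eq:Hhat}, and let $\psi(x)=\{1+\log(x/u)\}\1(x>u)$. We need a bias condition and a weak dependence condition.

\begin{description}
\item[(C3)] $\int e^{|\xi|/K}H(\dd\xi)\le K$ and $\dBL(H_u,H)\le\eps$.
\item[(C4)] For all $j\le n$ and all measurable $f$ with $|f(x,y)|\le\psi(x)+\psi(y)$,
\[
 \operatorname{var}\Big(\sum_{i=1}^jf(X_i,X_{i+1})\Big)\le Kn\,\big\{v\E[f(X_0,X_1)^2]\big\}^{1/2}.
\]
\end{description}
None of the conditions refers to the sets $B$. The last two are usually checked as follows.

\begin{lemma}\label{lem:check}
Assume (C1).
\begin{enumerate}
\item[(a)] If $\int e^{|\xi|/K}\dd H\le K$ and (C2($ue^{-T},\eps_0$)) holds with $\eps_0\le c$, then (C2($u,\eps$)) and (C3) hold with $\eps=C(T\eps_0+e^{-T/K})$.
\item[(b)] Assume \eqref{eq:margin} with $\eps\le1$. Then (C4) holds, with a larger constant not depending on $n$ or $u$, if the maximal correlation of $X_0$ and $X_1$ is bounded away from one. For a fixed chain and large $u$, it also holds if the chain is $V$-uniformly ergodic for some $V\ge1$ with $V(x)\asymp x^p$ as $x\to\infty$, where $0<p<\alpha$.
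\end{enumerate}
\end{lemma}

The degree of extrapolation is measured by
\[
 \ell_z(B)=1+\log\{v/\lambda_z(B)\}\ \ge1 .
\]

\begin{theorem}\label{th:main}
Assume (C1), (C2($u,\eps$)), (C3) and (C4), where $k\to\infty$, $\eps\to0$ and $1\le T\le(\eps+k^{-1/2})^{-1/4}$. Then
\begin{equation}\label{eq:main}
 \sup_{z\ge u}\ \sup_{B\in\BB}\ \frac1{\ell_z(B)}\left|\log\frac{\hat\lambda_z(B)}{\lambda_z(B)}\right|=O_P\big(k^{-1/2}+\eps\log(1/\eps)\big),\qquad n\to\infty .
\end{equation}
\end{theorem}

\begin{remark}
Suppose that the threshold is high enough for $\eps\log(1/\eps)=O(k^{-1/2})$. For any sequence $\ell_n=o(\sqrt k)$, we then have $\hat\lambda_z(B)/\lambda_z(B)\to1$ in probability, uniformly over all $z$ and $B$ with $\lambda_z(B)\ge ve^{-\ell_n}$. The event may therefore be chosen after seeing the data, as happens when a design is tuned to a target return period.

For $B=\{|w|\ge L\}$ and a fixed tail law, $\ell_u(B)$ is of order $L$, by Theorem~\ref{th:ratio}, Lemma~\ref{lem:pos} and \eqref{eq:geom} below. Hence all durations $L=o(\sqrt k)$ are covered. By \eqref{eq:geom} and \eqref{eq:window}, the longest episode in the sample has length $O_P(\log k)$.
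\end{remark}

\subsection{Unknown margins}

\begin{theorem}\label{th:rank}
Let $F_X$ be continuous. Suppose that $(X_t^*)$ satisfies the assumptions of Theorem~\ref{th:main} with $\alpha=1$ and $u=n/k$, and that the maximal correlation of $X_0$ and $X_1$ is at most $1-1/K$. Then \eqref{eq:main} holds for the rank-based estimator, with $\lambda_z$ the episode rate of $(X^*_t)$.
\end{theorem}

The assumptions concern only the copula of $(X_0,X_1)$. The theorem therefore applies to light-tailed and bounded variables too.

\subsection{Optimality}

The next result shows that the rate in \eqref{eq:main} is optimal for each individual event, even when the tail chain approximation is exact above $u$.

\begin{theorem}\label{th:lower}
Let $(\alpha,F)$ be a tail law with $F\ne0$, $F\ne\delta_0$ and $\int e^{\beta|\xi|}\dd H<\infty$ for some $\beta>0$. There are constants $K$ and $c$, depending only on $(\alpha,F)$, with the following property. For all $u>0$, $v\le c$ and $n$ with $k=nv\ge1/c$, there are two stationary Markov chains, with laws $\Prob_0$ and $\Prob_1$, such that:
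\begin{enumerate}
\item[(a)] The first has tail law $(\alpha,F)$ and exceeds $u$ with probability $v$. The second exceeds $u$ with a probability in $[v/2,v]$. Both satisfy (C1), (C2($u,0$)) and (C4), as well as (C3) with $T=1+K\log k$ and $\eps=K/k$.
\item[(b)] For every $z\ge u$, every $B\in\BB$ and every estimator $\tilde\lambda$ based on $X_1,\dots,X_n$,
\[
 \max_{j=0,1}\Prob_j\left[\Big|\log\frac{\tilde\lambda}{\lambda^{(j)}_z(B)}\Big|\ge c\,\frac{\ell_z(B)}{\sqrt k}\right]\ge\frac14 .
\]
Here $\lambda_z^{(j)}$ is the episode rate under $\Prob_j$, and $\ell_z(B)$ is computed under $\Prob_0$.
\end{enumerate}
\end{theorem}

Together, Theorems~\ref{th:main} and~\ref{th:lower} show that \eqref{eq:range} is necessary and sufficient for the relative error to vanish uniformly over models with negligible bias. This range is special to first-order chains. Among second-order chains, durations cannot be extrapolated beyond the order $\log k$ without further assumptions.

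\begin{proposition}\label{pr:second}
In Theorem~\ref{th:lower}, suppose that $F(\{0\})=0$, and let $L$ be an integer with $C\log k\le L\le k$. There is a stationary second-order Markov chain, with an exact Pareto($\alpha$) tail above $u$ and scale-invariant transitions from values above $u$, such that:
\begin{enumerate}
\item[(a)] the law of $(X_1,\dots,X_n)$ is within total variation distance $2/k$ of its law under $\Prob_0$;
\item[(b)] the rate $\lambda_u(\{|w|\ge L\})$ is at least $ck$ times its value under $\Prob_0$.
\end{enumerate}
\end{proposition}

\section{Examples}\label{sec:examples}

Consider a fixed chain that satisfies (C1), (C4) and the moment condition in (C3). Suppose that (C2($u,\eps$)) holds for all large $u$ with $\eps=O(u^{-\gamma})$, for some $\gamma>0$. Take $T=\frac12\log u$ and $k\asymp n^a$. By Lemma~\ref{lem:check}(a), the bias is bounded by a negative power of $u\asymp n^{(1-a)/\alpha}$. For small $a>0$, the right-hand side of \eqref{eq:main} is therefore $O_P(k^{-1/2})$, and return periods up to $\exp\{o(n^{a/2})\}$ are estimated with vanishing relative error.

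A simple criterion for \eqref{eq:kernel} is the following. Suppose that, given $X_0=x$ for large $x$, we can write
\begin{equation}\label{eq:linear}
 X_1=xA_1+Z_x,\qquad\text{where }\sup_x\Prob[|Z_x|>y]=O(y^{-\alpha}).
\end{equation}
The variables $A_1$ and $Z_x$ may be dependent. Splitting according to whether $|Z_x|>(1-e^{-\eps})y$ gives \eqref{eq:kernel} with $\eps=O(u^{-\alpha/(\alpha+1)})$. Also, if $F_X$ is continuous and $(X_t)$ satisfies (C2($u,\eps$)), then substituting \eqref{eq:margin} into \eqref{eq:kernel} shows that $(X_t^*)$ satisfies (C2($1/v,C\eps$)), with index $1$ and with $A^\alpha$ in place of $A$.

\subsection{Copula-based Markov processes}

\begin{example}[Extreme-value copulas]
Let $\Prob[X_0\le x,X_1\le y]=e^{-\vartheta(x,y)}$ be a bivariate extreme-value distribution with unit Fr\'echet margins. Differentiation gives
\[
 \Prob[X_1\le y\mid X_0=x]=\Prob[A\le y/x]\,e^{1/x-\vartheta(x,y)},\qquad \Prob[A\le y/x]=-x^2\partial_x\vartheta(x,y).
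\]
As $0\le\vartheta(x,y)-1/x\le1/y$, condition (C2($u,1/u$)) holds for every extreme-value copula. For the Gumbel copula with parameter $\theta>1$ we have $\Prob[A\le x]=(1+x^{-\theta})^{(1-\theta)/\theta}$, so that (C1) and the moment condition hold as well.
\end{example}

\begin{example}[The t-copula]
Let $(X_0,X_1)$ be bivariate t with $\alpha$ degrees of freedom and correlation parameter $r\in(-1,1)$. Then $X_1=rX_0+\varsigma(\alpha+X_0^2)^{1/2}Z$, where $\varsigma^2=(1-r^2)/(\alpha+1)$ and $Z$ is an independent t-variable with $\alpha+1$ degrees of freedom. So \eqref{eq:linear} holds with $A_1=r+\varsigma Z$ and $|Z_x|\le\varsigma\sqrt\alpha\,|Z|$, and \eqref{eq:margin} holds with $\eps=O(u^{-2})$. Condition (C1) holds, and $\int e^{\beta|\xi|}\dd H<\infty$ for $\beta<1$.
\end{example}

The Gumbel and t chains are reversible, and they are geometrically ergodic (Chen, Wu and Yi, 2009). Their maximal correlation is therefore less than one (Roberts and Rosenthal, 1997; Roberts and Tweedie, 2001). Hence Theorem~\ref{th:main} applies with the margins above, and Theorem~\ref{th:rank} applies with any continuous margin.

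\subsection{Stochastic recurrence equations}

Let $X_t=C_tX_{t-1}+D_t$, with i.i.d.\ pairs $(C_t,D_t)$ and $\Prob[|D_1|>y]=O(y^{-\alpha})$. Then \eqref{eq:linear} holds with $A_1=C_1$. Suppose that $C_1^+$ is not almost surely $0$ and not almost surely $1$, and that $\E[(C_1^{-\beta}+C_1^{\alpha+\beta})\1(C_1>0)]<\infty$ for some $\beta>0$. Theorem~\ref{th:main} then applies under two further assumptions. The first is an expansion $\Prob[X_0>y]=c_+y^{-\alpha}\{1+O(y^{-\gamma})\}$ with $c_+,\gamma>0$; see Goldie (1991) for sufficient conditions. The second is $V$-uniform ergodicity with $V(x)=1+|x|^p$ for some $p\in(0,\alpha)$; see Drees, Jan{\ss}en and Neblung (2021, Section~2.1). The law of $C_1$ need not be continuous.

\section{Appendix}\label{sec:appendix}

\subsection{Comparison of episode measures}

We shall often use the following consequences of H\"older's and Jensen's inequalities. If $\Gamma$ is a measure, $f\ge0$ and $\int e^{bf}\dd\Gamma\le C_0$, then, for $0\le t\le b$,
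\begin{equation}\label{eq:holder}
 \int_Be^{tf}\dd\Gamma\le C_0^{t/b}\,\Gamma(B)^{1-t/b},\qquad\int_Bf\,\dd\Gamma\le\frac{\Gamma(B)}b\log\frac{C_0}{\Gamma(B)}.
\end{equation}

A \emph{kernel} is a sub-Markov kernel $P$ on $(0,\infty)$, and a \emph{$P$-run} is a path of the corresponding chain until it is killed. In products with kernels, $m$ is restricted to $(0,\infty)$, where it is a probability measure. Call $P$ \emph{monotone} if $P(x,(y,\infty))$ is nondecreasing in $x$ for every $y\ge0$. The kernel $P_F(x,\dd y)=F(\dd y-x)$ is monotone.

Suppose that $P(x,(y,\infty))\le P'(x,(y,\infty))$ for all $x,y$, and that one of the two kernels is monotone. For $x\le x'$, the quantile coupling then gives a $P'$-run from $x'$ that lasts at least as long as a $P$-run from $x$ and is never below it. Subsets of $(0,\infty)^L$, and functions on it, are called increasing with respect to the coordinatewise order. Inequalities for open half-lines extend to closed ones by taking limits. Inequalities between measures of increasing sets extend to nonnegative increasing functions by integrating over level sets.

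Assume (C1), and write $\mu=\nu_2$. A $P_F$-run or $P_{F^*}$-run from $x$ survives $j$ steps with probability at most $e^{\alpha x/2}\rho^j$, so these runs are finite. Let $\eta=q^*m$ on $(0,\infty)$, and let $M_j=q^*(w_1)\nu_j$ on $(0,\infty)^j$. Then $\Lambda$ is the distribution of a $P_F$-run started from $\eta$, and $M_j$ is that of its first $j$ values, on the event that it has so many. By Markov's inequality for the sum of $j-1$ increments, in the form $\min(1,e^{\alpha s})\le e^{\alpha s/2}$,
\begin{equation}\label{eq:geom}
 \Lambda(|w|\ge j)=M_j(W)\le\nu_j(w_1>0,\ w_j>0)\le\rho^{j-1}.
\end{equation}
In particular $\int e^{c|w|}\dd\Lambda\le C$. Let $Y_x$ be a $P_{F^*}$-run from $x$, written in reverse order so that it ends with $x$. By \eqref{eq:dual},
\begin{equation}\label{eq:occ}
 \sum_{j\ge1}M_j=\int_0^\infty m(\dd x)\,\Prob[Y_x\in\cdot\,].
\end{equation}

\begin{lemma}\label{lem:pos}
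There is a constant $C'$, depending on $(\alpha,F)$, such that $\ell(B)\le C'(|w|+\max w)$ for all $B\in\BB$ and $w\in B$.
\end{lemma}

\begin{proof}
Let $L=|w|$ and $E=(\max w,\infty)^L\subset B$. Choose $a>0$ with $p=F([-a,a])>0$. Then $\nu_L(E)\ge p^Le^{-\alpha(\max w+La)}$. By \eqref{eq:occ}, $\nu_L(E)$ is the $\Lambda$-integral of the number of blocks of $L$ consecutive values that lie in $E$. An episode with such a block is in $B$. Hence $\nu_L(E)\le\int_B|w'|\,\Lambda(\dd w')\le C\Lambda(B)^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:plane}
Let $S\subset(0,\infty)^2$ be a nonempty increasing Borel set. Put $x_S=\inf\{x:(x,x)\in S\}$ and $g_S(\xi)=m\{x:(x,x+\xi)\in S\}$. Then $g_S(\xi)\le g_S(\xi+t)\le e^{\alpha t}g_S(\xi)$ for $t\ge0$, and
\[
 \mu(S)=\int g_S\,\dd F\ge\chi e^{-\alpha x_S},\qquad(m\otimes m)(S)\le2e^{-\alpha x_S}.
\]
The function $e^{\alpha x_S}g_S(\xi)/(1+e^{\alpha\xi})$ is bounded by $1$ and $\alpha$-Lipschitz.
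\end{lemma}

\begin{proof}
Clearly $g_S$ is nondecreasing. If $(x,x+\xi+t)\in S$, then $(x+t,x+t+\xi)\in S$, which gives the factor $e^{\alpha t}$. Since $(x_S,\infty)^2\subset S\subset\{\max(x,y)\ge x_S\}$, we have $\min(1,e^{\alpha\xi})\le e^{\alpha x_S}g_S(\xi)\le\max(1,e^{\alpha\xi})$, and the stated bounds follow. Finally, the logarithms of $g_S$ and of $1+e^{\alpha\xi}$ both have slopes in $[0,\alpha]$.
\end{proof}

The next lemma is the key step. For $B\in\BB$, a kernel $P$ and $w\in W$, continue $w$ by $P$-steps from its last value. Let $G_P(w)$ be the probability that the resulting sequence is in $B$ after finitely many steps, possibly none. For $x>0$, $G_P(x)$ refers to the sequence of length one.

\begin{lemma}\label{lem:key}
Let $\tau\le c$, and let $P$ be a monotone kernel with
\begin{equation}\label{eq:pair}
 |(m\otimes P)(S)-\mu(S)|\le\tau\mu(S)\qquad\text{for all increasing Borel }S\subset(0,\infty)^2.
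\end{equation}
\begin{enumerate}
\item[(a)] For all increasing Borel $E\subset(0,\infty)^L$,
\[
 (1-\tau)^{L-1}\nu_L(E)\le(m\otimes P^{\otimes(L-1)})(E)\le(1+\tau)^{L-1}\nu_L(E).
\]
\item[(b)] Let $\eta'$ be a measure on $(0,\infty)$ with $|(\eta'-\eta)((y,\infty))|\le\tau e^{-\alpha y}$ for all $y\ge0$. Then, for all $B\in\BB$,
\[
 \Big|\int G_P\,\dd\eta'-\Lambda(B)\Big|\le\frac32\int_B\big\{(1+2\tau)^{|w|}-1\big\}\,\Lambda(\dd w)\le\Lambda(B)\big(e^{C\tau\ell(B)}-1\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $a_j=(\nu_j\otimes P^{\otimes(L-j)})(E)$. For $j<L$, place $x$ at position $j$ and $y$ at position $j+1$. Fill the earlier positions by $P_{F^*}$-steps from $x$, and the later ones by $P$-steps from $y$. Let $\varphi(x,y)$ be the probability that all positions are filled and that the result is in $E$. Both kernels are monotone, so $\varphi$ is increasing. By \eqref{eq:dual}, $a_j=(m\otimes P)(\varphi)$ and $a_{j+1}=\mu(\varphi)$. Hence $|a_j-a_{j+1}|\le\tau a_{j+1}$, and (a) follows.

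(b) Write $G=G_P$, and let $wy$ denote $w$ followed by $y$. Put
\[
 h_j=\int G\,\dd M_j,\qquad \bar h_j=\sum_{i\ge j}h_i,\qquad b_j=\Lambda(B\cap\{|w|\ge j\}).
\]
Since $w\in B$ implies $G(wy)=1$, we have, for $|w|=j$,
\[
 G(w)=\1_B(w)+\int P(w_j,\dd y)\,\{G(wy)-\1_B(w)\}.
\]
Moreover, $M_{j+1}=M_j\otimes P_F$ and $b_j-b_{j+1}=\int_Bq(w_j)\,\dd M_j$, where $q(x)=1-P_F(x,(0,\infty))$. Therefore
\[
 (h_j-h_{j+1})-(b_j-b_{j+1})=\int M_j(\dd w)\int(P-P_F)(w_j,\dd y)\,\{G(wy)-\1_B(w)\}.
\]
Summing over $j\ge i$ and using \eqref{eq:geom} and \eqref{eq:occ}, we get $h_i-b_i=(m\otimes P-\mu)(\varphi_i-\tilde\varphi_i)$, where, for $x,y>0$,
\[
 \varphi_i(x,y)=\E\big[G(Y_x\,y)\,\1(|Y_x|\ge i)\big],\qquad\tilde\varphi_i(x,y)=\Prob\big[Y_x\in B,\ |Y_x|\ge i\big].
\]
Under the quantile coupling, increasing $x$ raises $Y_x$ and extends it to the left. Increasing $y$ raises the continuation and extends it to the right. Hence both functions are increasing. Also $0\le\tilde\varphi_i\le\varphi_i$ and $\mu(\varphi_i)=\bar h_{i+1}$. By \eqref{eq:pair},
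\begin{equation}\label{eq:rec}
 |h_i-b_i|\le2\tau\,\bar h_{i+1},\qquad i\ge1.
\end{equation}
Thus $\bar h_i\le b_i+(1+2\tau)\bar h_{i+1}$. By \eqref{eq:geom}, $(1+2\tau)^j\bar h_j\to0$ when $\tau\le c$. Iteration gives $\bar h_1\le\sum_j(1+2\tau)^{j-1}b_j$.

Next, $G(x)$ is increasing in $x$, and $G(x)\le G(Y_x)$. The assumption on $\eta'$ and \eqref{eq:occ} give
\[
 \Big|\int G\,\dd\eta'-h_1\Big|\le\tau\int_0^\infty G\,\dd m\le\tau\bar h_1.
\]
As $b_1=\Lambda(B)$, combining this with \eqref{eq:rec} yields
\[
 \Big|\int G\,\dd\eta'-\Lambda(B)\Big|\le3\tau\int_B\sum_{j=1}^{|w|}(1+2\tau)^{j-1}\Lambda(\dd w).
\]
This is the first inequality. The second follows from \eqref{eq:holder} with $f(w)=|w|$ and from $\frac32(e^x-1)\le e^{2x}-1$ for $x\ge0$.
\end{proof}

\begin{proposition}\label{pr:lip}
Let $(\alpha,F)$ and $(\alpha',F')$ satisfy (C1), with associated measures $H,\Lambda$ and $H',\Lambda'$. Suppose that, for some $\tau\le c$,
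\[
 |\alpha-\alpha'|\le\tau,\qquad\dBL(H,H')\le\tau,\qquad\int(e^{\tau|\xi|}-1)\,\dd(H+H')\le K\tau.
\]
Then $|\log\{\Lambda'(B)/\Lambda(B)\}|\le C\tau\ell(B)$ for all $B\in\BB$.
\end{proposition}

\begin{proof}
We keep $m$ and $g_S$ as defined from $\alpha$. Since $|(1+e^{\alpha\xi})/(1+e^{\alpha'\xi})-1|\le e^{\tau|\xi|}-1$, Lemma~\ref{lem:plane} gives
\[
 e^{\alpha x_S}\Big|\int g_S\,\dd(F'-F)\Big|\le C\dBL(H,H')+\int(e^{\tau|\xi|}-1)\,\dd H'\le C\tau .
\]
So $P_{F'}$ satisfies \eqref{eq:pair} with $C\tau$. The same bound holds for $F'^*-F^*$, because passing to the backward laws only reflects $H$ and $H'$. Taking $S=(y,\infty)\times(0,\infty)$ in that bound shows that $\eta'=q'^*m$ satisfies the hypothesis of Lemma~\ref{lem:key}(b) with $C\tau$.

Let $\Gamma$ be the distribution of a $P_{F'}$-run started from $\eta'$. The lemma gives $\Gamma(B)\le e^{C\tau}\Lambda(B)^{1-C\tau}$. Now $\Lambda'=(\alpha'/\alpha)e^{(\alpha-\alpha')w_1}\Gamma$ and $\int e^{\alpha w_1/2}\dd\Gamma\le2$. By \eqref{eq:holder}, $\Lambda'(B)\le e^{C\tau}\Lambda(B)^{1-C\tau}$. In terms of $\ell'(B)=1-\log\Lambda'(B)$, this reads $\ell'(B)\ge(1-C\tau)\ell(B)$. The assumptions are symmetric, so also $\ell(B)\ge(1-C\tau)\ell'(B)$. The two inequalities give the claim.
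\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{th:ratio}]
Fix $z\ge u$ and work in the coordinate $\log(X_t/z)$, dividing all probabilities by $\Prob[X_0>z]$. Denote by $\pi$ the resulting marginal measure on $(0,\infty)$, by $\pi_L$ the joint measure of $L$ consecutive values on $(0,\infty)^L$, and by $P$ the transition kernel restricted to $(0,\infty)$. Put $\Lambda_z=\lambda_z/\Prob[X_0>z]$. By \eqref{eq:margin}, it suffices to compare $\Lambda_z(B)$ with $\Lambda(B)$.

\emph{Monotone bounds.} With $\bar F(s)=F((s,\infty))$, define monotone kernels by
\begin{align*}
 P^+(x,(y,\infty))&=\min\big\{1,\ e^\eps\bar F(y-x-\eps)+\eps e^{-\alpha y}\big\},\\
 P^-(x,(y,\infty))&=\sup_{y'\ge y}\big\{e^{-\eps}\bar F(y'-x+\eps)-\eps e^{-\alpha y'}\big\}^+ .
\end{align*}
By (C2), $P^-\le P\le P^+$ on half-lines $(y,\infty)$, and $e^{-2\eps}m\le\pi\le e^{2\eps}m$ on such half-lines. For increasing $S$,
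\begin{align*}
 e^{-\eps}\int g_S(\xi-\eps)\,\dd F-\eps(m\otimes m)(S)&\le(m\otimes P^-)(S)\\
 &\le(m\otimes P^+)(S)\le e^\eps\int g_S(\xi+\eps)\,\dd F+\eps(m\otimes m)(S).
\end{align*}
By Lemma~\ref{lem:plane}, both $P^+$ and $P^-$ satisfy \eqref{eq:pair} with $\tau=C\eps$. The quantile coupling and Lemma~\ref{lem:key}(a) now give, for increasing $E\subset(0,\infty)^L$,
\begin{equation}\label{eq:window}
 e^{-C\eps L}\nu_L(E)\le\pi_L(E)\le e^{C\eps L}\nu_L(E).
\end{equation}
With \eqref{eq:geom}, this shows that episodes are finite and that $\int e^{c|w|}\dd\Lambda_z\le C$.

\emph{Episodes.} By stationarity, the first value of an episode has the measure $\eta'$ given by $\eta'((y,\infty))=\pi((y,\infty))-\pi_2((0,\infty)\times(y,\infty))$. The same formula, with $m$ and $\mu$, holds for $\eta$. By \eqref{eq:window}, $|(\eta'-\eta)((y,\infty))|\le C\eps e^{-\alpha y}$. Further, $\Lambda_z(B)=\int G_P\,\dd\eta'$ and $G_{P^-}\le G_P\le G_{P^+}$. Writing $\ell=\ell(B)$, we obtain from Lemma~\ref{lem:key}(b) that
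\[
 |\Lambda_z(B)/\Lambda(B)-1|\le e^{C_1\eps\ell}-1 .
\]
This proves the upper bound for all $B$, and the lower bound when $C_1\eps\ell\le1/2$, both without the logarithmic factor.

\emph{Very rare events.} Let $C_1\eps\ell>1/2$. By \eqref{eq:geom}, at least half of $\Lambda(B)$ comes from lengths at most $C\ell$. So there is an $L\le C\ell$ such that $E=B\cap(0,\infty)^L$ satisfies $\nu_L(E)\ge\Lambda(E)\ge\Lambda(B)/(C\ell)$. A block in $E$ is part of an episode in $B$. Stationarity and \eqref{eq:window} thus give
\[
 \frac{e^{-C\eps\ell}\Lambda(B)}{C\ell}\le\pi_L(E)\le\int_B|w|\,\dd\Lambda_z\le C\ell'\Lambda_z(B),
\]
where $\ell'=1-\log\Lambda_z(B)$ and the last step is \eqref{eq:holder}. Hence $\ell'-\log\ell'\le\ell+C\eps\ell+\log\ell+C$. It follows first that $\ell'\le C\ell$, and then that $\ell'-\ell\le C\eps\ell+C(1+\log\ell)$. The function $(1+\log\ell)/\ell$ decreases on $[1,\infty)$, so it is at most $C\eps\log(1/\eps)$ in the present range.
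\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:check}]
(a) Condition (C2($u,2\eps_0$)) is immediate. We use the notation of the preceding proof, at the level $z=ue^{-T}$. For a $1$-Lipschitz $f$ with $|f|\le1$, put
\[
 \Phi(x,y)=(f\kappa)(y-x)\,I(x,y),\qquad\Psi(x,y)=(1+2x+2y)\,I(x,y),
\]
where $I(x,y)=\1(x>T)+\1(y>T)$. The function $\Phi$ vanishes outside $(0,\infty)^2$. On that set, $\Psi$ and $\Psi+\Phi$ are nonnegative and increasing, because $f\kappa$ is $2$-Lipschitz. Their $\mu$-integrals over $(0,\infty)^2$ are at most $CTe^{-\alpha T}$. By \eqref{eq:window}, $|\pi_2(\Phi)-\mu(\Phi)|\le C\eps_0Te^{-\alpha T}$. Now $\mu(\Phi)=e^{-\alpha T}\int f\kappa\,\dd H$, while $\pi_2(\Phi)$ equals $e^{-\alpha T}\int f\,\dd H_u$ up to a factor in $[e^{-\eps_0},e^{\eps_0}]$. Finally, $\int(1-\kappa)\,\dd H\le Ce^{-T/K}$.

(b) Put $f_t=f(X_t,X_{t+1})$. By \eqref{eq:margin}, $\E[f_0^2]\le Cv$. If the maximal correlation is $r<1$, the Markov property gives $|\operatorname{cov}(f_0,f_t)|\le r^{t-1}\E[f_0^2]$ for $t\ge1$, and (C4) follows.

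The second case follows the approach of Kulik, Soulier and Wintenberger (2019), with constants that depend on the chain. By definition, $\E[V(X_0)]<\infty$ and there is an $r<1$ with $|\E[g(X_t)\mid X_0=x]-\E[g(X_0)]|\le Cr^tV(x)$ whenever $|g|\le V$. In particular, $\E[V(X_1)\mid X_0=x]\le CV(x)$. Since $\psi\le Cu^{-p}V$, we get $|\E[f_0\mid X_0=x]|\le Cu^{-p}V(x)$. For $t\ge1$, therefore,
\[
 |\operatorname{cov}(f_0,f_t)|\le Cr^tu^{-p}\E[|f_0|V(X_1)]\le Cr^tu^{-p}\E[\psi(X_0)V(X_0)]\le Cr^tv.
\]
The covariance is also bounded by $\E[f_0^2]$. Take the geometric mean of the two bounds and sum over $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $\tau_n=\eps+k^{-1/2}$. We first show that
\begin{equation}\label{eq:par}
 |\log(N/k)|+|\hat\alpha-\alpha|+\dBL(\hat H,H)=O_P(\tau_n).
\end{equation}
By (C4), the numerator and denominator of $\hat\alpha$ have variances $O(k)$. By \eqref{eq:margin}, their means are $k$ and $k\alpha^{-1}\{1+O(\eps)\}$. This settles the first two terms.

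The measure $\bar H=N\hat H/k$ has mean $(1-1/n)H_u$. With $\Delta=\bar H-\E[\bar H]$, integration by parts gives
\[
 \dBL(\bar H,\E[\bar H])\le|\Delta(\R)|+\int_0^T\big\{|\Delta((s,\infty))|+|\Delta((-\infty,-s))|\big\}\,\dd s .
\]
For an interval $I$, each summand of $k\bar H(I)$ has second moment at most $2vH_u(I)$. So (C4) yields $\E|\Delta(I)|\le Ck^{-1/2}H_u(I)^{1/4}$. By (C3),
\[
 H_u(|\xi|>s)\le H(|\xi|>s-1)+\eps\le Ce^{-s/K}+\eps.
\]
The expected distance is therefore at most $Ck^{-1/2}(1+T\eps^{1/4})\le Ck^{-1/2}$. Together with (C3), this proves \eqref{eq:par}.

The rest is deterministic. Fix $a\ge1$, suppose that the left-hand side of \eqref{eq:par} is at most $a\tau_n$, and let $n$ be large. The numbers $F(\R)$, $F^*(\R)$, $\chi$ and $\rho$ are the $H$-integrals of
\[
 \frac1{1+e^{\alpha\xi}},\qquad\frac1{1+e^{-\alpha\xi}},\qquad\frac1{1+e^{\alpha|\xi|}},\qquad\frac1{2\cosh(\alpha\xi/2)}.
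\]
These functions are bounded and Lipschitz in $(\alpha,\xi)\in[1/(2K),2K]\times\R$. Hence $1\le\hat c\le1+Ca\tau_n$, and $(\hat\alpha,\hat F)$ satisfies (C1) with $2K$. Its associated measure $\hat H/\hat c$ is within $\tau=Ca\tau_n$ of $H$. Since $\tau T\to0$ and $\hat H$ is supported on $[-T,T]$,
\[
 \int(e^{\tau|\xi|}-1)\,\dd\hat H\le2\tau\int\min(|\xi|,T)\,\dd\hat H\le2\tau\Big\{\int|\xi|\,\dd H+T\dBL(\hat H,H)\Big\}\le C\tau.
\]
The same bound holds for $H$, by (C3). Proposition~\ref{pr:lip} and Theorem~\ref{th:ratio} now give, for all $z\ge u$ and $B\in\BB$,
\[
 \Big|\log\frac{\hat\lambda_z(B)}{\lambda_z(B)}\Big|\le C\{\tau+\eps\log(1/\eps)\}\,\{\ell(B)+\alpha\log(z/u)\}.
\]
By Theorem~\ref{th:ratio} again, the last factor is at most $2\ell_z(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rank}]
Let $\hat H$ be the rank-based measure, and let $\bar H$ be the measure in the preceding proof, computed from $(X_t^*)$. It suffices to show that $\dBL(\hat H,\bar H)=O_P(k^{-1/2})$, since the deterministic part of that proof then applies.

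Put $U_i=1/X_i^*$, $N(y)=\sum_{i\le n}\1(U_i\le y)$, $N_0=N(v)$ and $e_i=|\log\{R_i/(nU_i)\}|$. Note that $N_0=k+O_P(\sqrt k)$. The index sets $\{R_i\le k\}$ and $\{U_i\le v\}$ are nested, so they differ in $|N_0-k|$ elements. Passing to ranks changes $\xi_i$ by at most $e_i+e_{i+1}$, and $f\kappa$ is $2$-Lipschitz for the test functions $f$. Hence
\begin{equation}\label{eq:rank}
 k\,\dBL(\hat H,\bar H)\le C\Big(|N_0-k|+N_0\max_{i:\,U_i>v}e_i+\sum_{i:\,U_i\le v}e_i\Big).
\end{equation}

The chain is $\rho$-mixing at a geometric rate. For an interval $I\subset[0,1]$, the number of $U_i$ in $I$ therefore has variance at most $Cn|I|$. By the moment inequality of Shao (1995), its fourth central moment is at most $C\{(n|I|)^2+n|I|\}$. For $t\in[v,1]$, subdivide $[0,t]$ dyadically down to intervals with $1\le n|I|<2$, and use the monotonicity of $N(\cdot)$ between the grid points. This gives
\[
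 \E\sup_{y\le t}|N(y)-ny|\le2+C\sum_{j\ge0}2^{j/4}(nt2^{-j})^{1/2}\le C(nt)^{1/2}.
\]
Summing over $t=\min(2^iv,1)$ yields $\sup_{y\ge v}|N(y)/(ny)-1|=O_P(k^{-1/2})$. As $N(U_i-)<R_i\le N(U_i)$, the maximum in \eqref{eq:rank} is $O_P(k^{-1/2})$.

Let $U_{(r)}$ denote the order statistics. The sum in \eqref{eq:rank} is at most
\[
 N_0|\log(N_0/k)|+\sum_{r\le N_0}\big|\log(v/U_{(r)})-\log(N_0/r)\big| .
\]
Both sequences in the last sum are nonnegative and nonincreasing in $r$. That sum therefore equals the integral over $x>0$ of the absolute difference between the numbers of their terms above $x$. It is at most
\[
 \int_0^\infty|N(ve^{-x})-ke^{-x}|\,\dd x+|N_0-k|+1+\log N_0 .
\]
The integrand has expectation at most $C(ke^{-x})^{1/2}$. Thus all terms in \eqref{eq:rank} are $O_P(\sqrt k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
In this proof, constants depend on $(\alpha,F)$, and $\tau>0$ is small.

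\emph{Step 1: a second tail law.} We penalize both the number and the size of the steps. If $F(\R)<1$, put $s=\tau$. If $F(\R)=1$, let $s$ be the small solution of
\[
 \int e^{-\tau(1+|\xi|)-s\xi}F(\dd\xi)=1.
\]
In this case $\int\xi\,\dd F<0$, by Jensen's inequality and $\rho<1$. The implicit function theorem shows that the solution exists and that $c\tau\le s\le C\tau$. Define $t$ in the same way from $F^*$, and set
\[
 \alpha'=\alpha+s+t,\qquad F'(\dd\xi)=e^{-\tau(1+|\xi|)-s\xi}F(\dd\xi).
\]
The backward law of $(\alpha',F')$ is $F'^*(\dd\xi)=e^{-\tau(1+|\xi|)-t\xi}F^*(\dd\xi)$. So $(\alpha',F')$ is a tail law. It satisfies (C1) and the moment condition in (C3), uniformly for small $\tau$.

\emph{Step 2: every increasing event becomes rarer.} For $|w|=L$, \eqref{eq:Lambda} gives
\[
 \frac{\dd\Lambda'}{\dd\Lambda}(w)=\frac{\alpha'}\alpha\,\exp\Big\{-\tau\sum_{j<L}(1+|w_{j+1}-w_j|)\Big\}\cdot\frac{e^{-tw_1}q'^*(w_1)}{q^*(w_1)}\cdot\frac{e^{-sw_L}q'(w_L)}{q(w_L)} .
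\]
We claim that $e^{-sx}q'(x)/q(x)\le e^{-\tau x}\{C/q(x)\}^{C\tau}$ whenever $q(x)>0$. If $F(\R)<1$, then $q\ge1-F(\R)$ and $|q'-q|\le C\tau$, and the claim follows. If $F(\R)=1$, then $q$ and $q'$ vanish together, and \eqref{eq:holder} gives
\[
 e^{-sx}q'(x)=\int_{\xi\le-x}e^{-\tau(1+|\xi|)-s(x+\xi)}\,\dd F\le e^{-\tau x}\int_{\xi\le-x}e^{s|\xi|}\,\dd F\le e^{-\tau x}q(x)\{C/q(x)\}^{s/\beta}.
\]
The factor involving $q^*$ is bounded in the same way. Since $w_1+\sum_j|w_{j+1}-w_j|\ge\max w$, Lemma~\ref{lem:pos} yields
\[
 \frac{\dd\Lambda'}{\dd\Lambda}(w)\le e^{C\tau-c\tau\ell(B)}\{q^*(w_1)\,q(w_L)\}^{-C\tau},\qquad w\in B .
\]
An episode with an initial segment in $B$ is itself in $B$. Hence, by \eqref{eq:holder},
\[
 \int_B\frac{\Lambda(\dd w)}{q(w_{|w|})}\le\sum_jM_j(B)\le\int_B|w|\,\dd\Lambda\le C\ell(B)\Lambda(B).
\]
Reversing time exchanges $F$ and $F^*$ and preserves $\BB$, so the same bound holds with $q^*(w_1)$. The Cauchy--Schwarz and Jensen inequalities under $\Lambda(\cdot\mid B)$ now give, for all $B\in\BB$,
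\begin{equation}\label{eq:sep}
 \log\frac{\Lambda'(B)}{\Lambda(B)}\le\tau\{C+C\log\ell(B)-c\,\ell(B)\}\le\tau\{C_2-c_2\ell(B)\}.
\end{equation}

\emph{Step 3: two chains.} We describe $X_t$ by $\log(X_t/u)\in\R\cup\{\partial\}$, where $\partial$ stands for $X_t=0$. Let $m_+$ be the restriction of $m$ to $(0,\infty)$, and put
\[
 \bar\mu=\mu|_{\{\max(x,y)>0\}}+\{1-F(\R)\}\,m_+\otimes\delta_\partial+\{1-F^*(\R)\}\,\delta_\partial\otimes m_+ .
\]
Both margins of $\bar\mu$ equal $m_+$ on $(0,\infty)$. Let $\sigma_1$ and $\sigma_2$ be their restrictions to $(-\infty,0]$; each has mass at most one. Choose $J\ge1$ with $\rho+2J^{-1/2}<1$, put $\sigma=J(\sigma_1+\sigma_2)$, and let
\[
 Q_0=v\big\{\bar\mu+(\sigma-\sigma_1)\otimes\delta_\partial+\delta_\partial\otimes(\sigma-\sigma_2)\big\}+r_0\,\delta_{(\partial,\partial)}.
\]
Here $r_0$ makes the total mass one, and $r_0\ge1/2$ for $v\le c$. Both margins of $Q_0$ equal $v(m_+ +\sigma)$ on $\R$. So $Q_0$ is the pair law of a stationary Markov chain $\Prob_0$. Define $Q_1$ and $\Prob_1$ in the same way from $(\alpha',F')$ and $v'=ve^{-C_2\tau}$, with the same $J$. By construction, (C2($u,0$)) holds and $H_u=\kappa H$, which gives (C3) as stated.

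For (C4) we bound the maximal correlation. Let $f,g$ be square integrable, with $L^2$-norms $\|f\|,\|g\|$ under the stationary law. After subtracting constants, we may assume $f(\partial)=g(\partial)=0$. Then $Q_0(f\otimes g)=v\int_{\max(x,y)>0}f(x)g(y)\,\dd\mu$. On $\{x>0,y>0\}$, apply the Cauchy--Schwarz inequality for each fixed value $\xi$ of $y-x$. This gives the bound $\int e^{\alpha\xi/2}\dd F\,\|f\|\|g\|=\rho\|f\|\|g\|$. Each of the two remaining regions contributes at most $J^{-1/2}\|f\|\|g\|$, because $\sigma_i\le\sigma/J$. The complement of $\partial$ has probability $p\le v(1+2J)$. The maximal correlation is thus at most $(\rho+2J^{-1/2}+p)/(1-p)\le1-c$. The same holds for $\Prob_1$, and Lemma~\ref{lem:check}(b) completes the proof of (a).

\emph{Step 4: testing.} On $\R^2$, the density of $v'\bar\mu'$ with respect to $v\bar\mu$ is
\[
 e^{-C_2\tau}\,(\alpha'/\alpha)\,e^{-\tau(1+|y-x|)-tx-sy}.
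\]
The parts involving $\partial$ either vanish for both measures or have a density $\{1+O(\tau)\}e^{-(s+t)x}$, where $x$ is the real coordinate. Since $|x|+|y|$ has an exponential moment under $\mu$ on $\{\max(x,y)>0\}$, the chi-square divergence of $v'\bar\mu'$ from $v\bar\mu$ is at most $Cv\tau^2$. This divergence is subadditive and homogeneous, and it decreases on taking margins. It is therefore also at most $Cv\tau^2$ for the two parts built from $\sigma$. The masses at $(\partial,\partial)$ differ by $O(v\tau)$. Altogether, the Kullback--Leibler divergence of $Q_1$ from $Q_0$ is at most $Cv\tau^2$.

By the chain rule, the divergence between the laws of the two samples is at most $Ck\tau^2$. Take $\tau=c_3k^{-1/2}$ with $c_3$ small. By Pinsker's inequality, these laws are within total variation distance $1/2$. On the other hand, Theorem~\ref{th:ratio} with $\eps=0$ and \eqref{eq:sep} give
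\[
 \log\frac{\lambda^{(1)}_z(B)}{\lambda^{(0)}_z(B)}\le-c_2\tau\ell(B)-(s+t)\log(z/u)\le-c\,\tau\ell_z(B).
\]
The events that $\log\tilde\lambda$ is at distance less than $c\,\tau\ell_z(B)/2$ from $\log\lambda_z^{(0)}(B)$ and from $\log\lambda_z^{(1)}(B)$ are disjoint. So the two error probabilities sum to at least $1/2$, which proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:second}]
Start from $\Prob_0$. Independently for each value above $u$, with probability $k^{-2}$, repeat that value a geometric number of times, with support $\{1,2,\dots\}$ and mean $L$. Then let the chain resume. Take the stationary version of this process. Since $F(\{0\})=0$, a repetition is in progress exactly when $X_t=X_{t-1}>u$, so the process is a second-order Markov chain. Its transitions from values above $u$ are scale-invariant, and its marginal law above $u$ is proportional to the original one.

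At time $1$, a repetition is in progress with probability at most $vLk^{-2}\le1/k$. Otherwise the process starts from the original stationary law, and it follows $\Prob_0$ until the first repetition. This occurs by time $n$ with probability at most $nvk^{-2}=1/k$, which proves (a).

Under $\Prob_0$, episodes start at rate $v(1-\chi)\ge v(1-\rho)$. The first value is repeated at least $L$ times with probability $k^{-2}(1-1/L)^{L-1}\ge k^{-2}/e$, and the repetitions slow time down by a factor of at most $2$. The new rate of episodes of length at least $L$ is therefore at least $cvk^{-2}$. Under $\Prob_0$, it is at most $v\rho^{L-1}\le vk^{-3}$.
\end{proof}

\end{document}
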